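\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\fa}{\forall}
\newcommand{\ex}{\exists}
\newcommand{\den}[1]{\llbracket #1 \rrbracket}
\newcommand{\comp}[1]{\mathbin{\Box_{#1}}}
\newcommand{\rul}[3]{\dfrac{#1}{#2}\;\mbox{\small #3}}

\begin{document}

\title{Binding Logic: completeness with ordinary functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the soundness and completeness
theorem of Dowek, Hardin and Kirchner for Binding Logic. The counter-model
of an unprovable sequent consists of the set of terms and of all the
functions on this set. No encoding into predicate logic is needed. The same
argument shows that full function spaces suffice for completeness, even
without extensionality axioms, and that the cut rule is redundant.
\end{abstract}

Binding Logic \cite{DHK} allows function and predicate symbols to bind
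variables, as in $\Lambda x~t$, while keeping the deduction rules of
predicate logic. Its main theorem states that a sequent is provable exactly
when it holds in all {\em binding models}. In such a model, a term in the
scope of $n$ bound variables denotes an element of an abstract set $M_n$ of
``intensional functions''. A function symbol denotes an infinite family of
operations on these sets, subject to coherence equations.

The only proof of this theorem that we know is that of \cite{DHK}. It
translates the logic into a many-sorted language with de Bruijn indices and
explicit substitutions. It then uses the confluence and termination of a
rewrite system, cut elimination and completeness for Deduction modulo, and a
transfer of models in each direction. The authors mention that a direct
proof in the style of Henkin might exist, and they point to an obstacle.
Since the extensionality scheme
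$$(\fa x~(t = u)) \Rightarrow \Lambda x~t = \Lambda x~u$$
is not provable, ordinary functions seem unsuitable as elements of $M_n$.

Our proof removes this obstacle. Let $T$ be the set of terms, open ones
included, with no identification other than the renaming of bound variables.
The ordinary function $u \mapsto (u/x)t$ from $T$ to $T$ determines the term
$\Lambda x~t$, as one sees by applying it to a fresh variable. We can thus
interpret $\Lambda$ by a functional that sends this function to
$\Lambda x~t$, and that takes an arbitrary value on the functions that are
not of this form. Extensionality does not follow, because $=$ is a predicate
symbol like any other and may relate distinct terms.

We therefore take for $M_n$ the set of {\em all} functions from $T^n$ to
$T$. The equations required of a binding model then express facts about the
composition of functions, and none of them has to be checked on the syntax.
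This is also what makes the proof shorter than a construction of $M_n$ from
syntactic abstractions. Each term denotes itself, and the rest of the
argument is the same as in predicate logic.

The ingredients have a history. The interpretation of binders by functionals
is found in the work on variable binding term operators \cite{CHH}. The
closest work to ours is that of Sch\"onbrunner \cite{Schoenbrunner}, who
gives a Henkin proof for a logic with arbitrary binders, and notes that a
functional given on the relevant functions can be extended to the whole
function space. Obua \cite{Obua} builds a similar term model for abstraction
logic. Both rely on equality axioms that make binders extensional, and both
identify provably equal terms. Our observation is that these axioms and this
quotient can be dropped together, and that the result is a binding model.
Recovering an abstraction from its substitution function is the idea behind
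the fifth axiom of Gordon and Melham \cite{GordonMelham}. Popescu and
Ro\c{s}u \cite{PopescuRosu} prove the completeness of a sequent calculus
over terms with binders, without extensionality, but for another notion of
model, which interprets whole terms rather than symbols. Finally, the
arguments of Sections \ref{sec:sat} and \ref{sec:truth} are classical: they
follow Henkin \cite{Henkin}, Hintikka \cite{Hintikka} and Sch\"utte
\cite{Schutte}, with an induction in the manner of Kalm\'ar \cite{Kalmar}.
We use no theorem from any of these papers.

\section{Binding logic}

The definitions of this section and of the next one are those of \cite{DHK}.

\begin{definition}[Terms and propositions]
A {\em language} ${\cal L}$ is a set of function and predicate symbols, each
with a {\em binding arity} $\langle k_1,\ldots,k_n\rangle$. Let ${\cal V}$
be an infinite set of variables. A {\em term} is a variable or an expression
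$$f(l_1\,t_1,\ldots,l_n\,t_n), \qquad \mbox{abbreviated } f(l_i\,t_i)_i,$$
where $f$ is a function symbol of binding arity
$\langle k_1,\ldots,k_n\rangle$, the $t_i$ are terms, and the $l_i$ are
disjoint lists of $k_i$ distinct variables. The variables of $l_i$ are bound
in $t_i$. An {\em atomic proposition} $P(l_i\,t_i)_i$ is formed in the same
way from a predicate symbol. {\em Propositions} are built from atomic ones
with $\bot$, $\Rightarrow$, $\wedge$, $\vee$, $\fa$ and $\ex$.
\end{definition}

We write each list $l_i$ in the order opposite to that of \cite{DHK}, which
spares us a reversal in the definition of denotation. The concatenation of
two lists is written $l\,m$, and the length of $l$ is written $|l|$.

If $\bar u$ is a tuple of $|l|$ terms, $(\bar u/l)t$ is the simultaneous
capture-avoiding substitution of $\bar u$ for the distinct variables $l$.
Terms and propositions are identified up to the renaming of bound variables.
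Thus $f(l_i\,t_i)_i$ and $f(l'_i\,t'_i)_i$ are the same when, for each $i$,
$(\bar z/l_i)t_i = (\bar z/l'_i)t'_i$ for distinct fresh variables $\bar z$.
Bound variables can be chosen outside any given finite set, and inductions
on terms are on their size.

\begin{definition}[Proofs]
A {\em proof} is a finite tree of sequents $\Gamma \vdash \Delta$, where
$\Gamma$ and $\Delta$ are finite multisets of propositions, built with
weakening and contraction on both sides and with the rules of
Figure~\ref{rules}.
\end{definition}

\begin{figure}
$$\begin{array}{c@{\qquad}c}
\rul{}{A \vdash A}{axiom} \qquad
\rul{}{\Gamma,\bot \vdash \Delta}{$\bot$-left} &
\rul{\Gamma,A \vdash \Delta \quad \Gamma \vdash A,\Delta}
    {\Gamma \vdash \Delta}{cut}\\[3ex]
\rul{\Gamma \vdash A,\Delta \quad \Gamma,B \vdash \Delta}
    {\Gamma,A \Rightarrow B \vdash \Delta}{$\Rightarrow$-left} &
\rul{\Gamma,A \vdash B,\Delta}
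    {\Gamma \vdash A \Rightarrow B,\Delta}{$\Rightarrow$-right}\\[3ex]
\rul{\Gamma,A,B \vdash \Delta}
    {\Gamma,A \wedge B \vdash \Delta}{$\wedge$-left} &
\rul{\Gamma \vdash A,\Delta \quad \Gamma \vdash B,\Delta}
    {\Gamma \vdash A \wedge B,\Delta}{$\wedge$-right}\\[3ex]
\rul{\Gamma,A \vdash \Delta \quad \Gamma,B \vdash \Delta}
    {\Gamma,A \vee B \vdash \Delta}{$\vee$-left} &
\rul{\Gamma \vdash A,B,\Delta}
    {\Gamma \vdash A \vee B,\Delta}{$\vee$-right}\\[3ex]
\rul{\Gamma,(t/x)A \vdash \Delta}
    {\Gamma,\fa x~A \vdash \Delta}{$\fa$-left} &
\rul{\Gamma \vdash A,\Delta}
    {\Gamma \vdash \fa x~A,\Delta}{$\fa$-right}\\[3ex]
\rul{\Gamma,A \vdash \Delta}
    {\Gamma,\ex x~A \vdash \Delta}{$\ex$-left} &
\rul{\Gamma \vdash (t/x)A,\Delta}
    {\Gamma \vdash \ex x~A,\Delta}{$\ex$-right}
\end{array}$$
\caption{Deduction rules. In $\fa$-right and $\ex$-left, $x$ is not free in
$\Gamma,\Delta$.}
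\label{rules}
\end{figure}

To cover theories with axiom schemes, we also let $\Gamma$ and $\Delta$ be
arbitrary sets. Then $\Gamma \vdash \Delta$ is {\em provable} if some finite
sequent, with its left side drawn from $\Gamma$ and its right side from
$\Delta$, has a proof. It is {\em derivable} if this proof can be taken
without the cut rule. By weakening and contraction, this changes nothing for
finite sequents, and each rule other than cut leads from derivable premises
to a derivable conclusion.

\section{Binding models}

\begin{definition}[Binding model]
A {\em binding model} has sets $M_0, M_1, \ldots$, with $M_0$ nonempty,
elements ${\bf 1}_n,\ldots,{\bf n}_n$ of $M_n$, and operations $\Box_{p,n}$
from $M_n \times M_p^n$ to $M_p$ such that
\begin{align}
{\bf i}_n \comp{p,n} \bar b &= b_i, \label{proj}\\
a \comp{n,n} \langle {\bf 1}_n,\ldots,{\bf n}_n\rangle &= a, \label{unit}\\
(a \comp{p,n} \bar b) \comp{q,p} \bar c &=
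a \comp{q,n} \langle b_1 \comp{q,p} \bar c,\ldots,
b_n \comp{q,p} \bar c\rangle. \label{assoc}
\end{align}
A predicate symbol $P$ of binding arity $\langle k_1,\ldots,k_n\rangle$ is
interpreted by a map $\hat P$ from $\prod_i M_{k_i}$ to $\{0,1\}$. A
function symbol $f$ of this binding arity is interpreted by maps $\hat f_p$
from $\prod_i M_{p+k_i}$ to $M_p$, for $p \geq 0$, such that
\begin{equation}
\hat f_p(a_i)_i \comp{q,p} \bar b =
\hat f_q\bigl(a_i \comp{q+k_i,p+k_i} {\Uparrow_{q,k_i,p}}(\bar b)\bigr)_i,
\label{coh}
\end{equation}
where
\begin{align*}
{\Uparrow_{q,k,p}}(\bar b) &= \langle {\bf 1}_{q+k},\ldots,{\bf k}_{q+k},\,
b_1 \comp{q+k,q} S,\ldots,b_p \comp{q+k,q} S\rangle,\\
S &= \langle {\bf (k+1)}_{q+k},\ldots,{\bf (k+q)}_{q+k}\rangle.
\end{align*}
\end{definition}

\begin{definition}[Denotation]
An {\em assignment} is a map $\phi$ from ${\cal V}$ to $M_0$. For a list $l$
of $p$ variables, the element $\den{t}^l_\phi$ of $M_p$ is defined by
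\begin{itemize}
\item $\den{x}^l_\phi = {\bf i}_p$ if $x$ first occurs in $l$ at position
$i$,
\item $\den{x}^l_\phi = \phi(x) \comp{p,0} \langle\rangle$ if $x$ does not
occur in $l$,
\item $\den{f(l_i\,t_i)_i}^l_\phi = \hat f_p(\den{t_i}^{l_i\,l}_\phi)_i$.
\end{itemize}
We omit $l$ when it is empty. For atomic propositions, we let
$\den{P(l_i\,t_i)_i}_\phi = \hat P(\den{t_i}^{l_i}_\phi)_i$. Connectives are
interpreted by their truth tables and quantifiers range over $M_0$. The
proposition $A$ is {\em true} if $\den{A}_\phi = 1$ and {\em false}
otherwise.
\end{definition}

A bound variable serves only to locate a position in the list or an entry of
the assignment. So denotations do not depend on the names of bound
variables, and they depend on $\phi$ only through the free variables.

Soundness requires that substitution commute with denotation. We first
examine the effect of unused variables in the list. For $p \leq q$, let
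$\pi_{q,p} = \langle {\bf 1}_q,\ldots,{\bf p}_q\rangle$.

\begin{proposition}\label{weak}
Let $p = |l|$ and $q = |l\,m|$. If no variable of $m$ is free in $t$, then
$$\den{t}^{l}_\phi \comp{q,p} \pi_{q,p} = \den{t}^{l\,m}_\phi.$$
\end{proposition}

\begin{proof}
By induction on $t$. For a variable of $l$, this is (\ref{proj}). For any
other variable $x$, both sides equal $\phi(x) \comp{q,0} \langle\rangle$,
the left one by (\ref{assoc}). For $t = f(l_i\,t_i)_i$, choose the $l_i$
disjoint from $m$. By (\ref{proj}), we have
${\Uparrow_{q,k,p}}(\pi_{q,p}) = \pi_{q+k,p+k}$. So (\ref{coh}) and the
induction hypothesis show that the left side is
$$\hat f_q\bigl(\den{t_i}^{l_i\,l}_\phi \comp{q+k_i,p+k_i}
\pi_{q+k_i,p+k_i}\bigr)_i
= \hat f_q(\den{t_i}^{l_i\,l\,m}_\phi)_i,$$
which is the right side. \qed
\end{proof}

\begin{proposition}\label{subst}
Let $\psi$ be $\phi$ with its value at $x$ changed to $\den{u}_\phi$. Then
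$\den{(u/x)A}_\phi = \den{A}_\psi$.
\end{proposition}

\begin{proof}
Choose all bound variables different from $x$ and from the free variables of
$u$. We show by induction on $t$ that
$\den{(u/x)t}^l_\phi = \den{t}^l_\psi$ for each list $l$ of variables so
chosen. For $t = x$, Proposition \ref{weak} gives
$$\den{u}^l_\phi = \den{u}_\phi \comp{|l|,0} \langle\rangle
= \den{x}^l_\psi.$$
For another variable there is nothing to prove, and for $f(l_i\,t_i)_i$ we
apply the induction hypothesis to $t_i$ and $l_i\,l$. This settles the case
where $A$ is atomic. The general case follows by induction on $A$, since
changing $\phi$ at a quantified variable does not change $\den{u}_\phi$.
\qed
\end{proof}

We say that a model and an assignment {\em refute} $\Gamma \vdash \Delta$ if
they make all the propositions of $\Gamma$ true and all those of $\Delta$
false.

\begin{proposition}[Soundness]\label{sound}
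A provable sequent cannot be refuted.
\end{proposition}

\begin{proof}
The conclusions of the axiom rule and of $\bot$-left cannot be refuted. For
each other rule, a refutation of the conclusion yields a refutation of a
premise. For weakening, contraction, cut and the connectives, we keep the
assignment and use the truth tables. For $\fa$-left and $\ex$-right, we keep
it and use Proposition \ref{subst}. For $\fa$-right (resp.\ $\ex$-left), we
change its value at $x$ so that $A$ becomes false (resp.\ true). This does
not affect $\Gamma$ and $\Delta$, in which $x$ is not free. \qed
\end{proof}

\section{Full models}

The easiest way to satisfy equations (\ref{proj})--(\ref{coh}) is to use
functions and to define everything pointwise. If $g$ is a function on
$D^{k+p}$ and $\bar d \in D^p$, we write $g(-,\bar d)$ for the function on
$D^k$ obtained by fixing the last $p$ arguments.

\begin{definition}[Full model]
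Let $D$ be a nonempty set and $M_n$ be the set of all functions from $D^n$
to $D$, so that $M_0 = D$. Let ${\bf i}_n$ be the $i$-th projection and
$\Box$ be composition. A {\em full model} over $D$ is given by arbitrary
maps
$$F_f : {\textstyle\prod_i} M_{k_i} \to D
\qquad\mbox{and}\qquad
\hat P : {\textstyle\prod_i} M_{k_i} \to \{0,1\},$$
one for each symbol. The maps $\hat f_p$ are defined by
$$\hat f_p(g_1,\ldots,g_n)(\bar d) =
F_f\bigl(g_1(-,\bar d),\ldots,g_n(-,\bar d)\bigr).$$
\end{definition}

\begin{proposition}\label{full}
A full model is a binding model.
\end{proposition}

\begin{proof}
Equations (\ref{proj})--(\ref{assoc}) hold for projections and composition.
View $\bar b \in M_q^p$ as a map from $D^q$ to $D^p$. Then
${\Uparrow_{q,k,p}}(\bar b)$ is the map
$(\bar e,\bar d) \mapsto (\bar e,\bar b(\bar d))$. So both sides of
(\ref{coh}) send $\bar d$ to $F_f\bigl(a_i(-,\bar b(\bar d))\bigr)_i$. \qed
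\end{proof}

It is argued in \cite{DHK} that interpreting binders by functionals
validates the extensionality scheme. That argument takes $=$ to denote
identity, which the definition of a binding model does not require. The
following example is not needed for the theorem, but it shows the
difference.

\begin{example}\label{three}
Take function symbols $f$ and $\Lambda$ of binding arities
$\langle 0\rangle$ and $\langle 1\rangle$, and $D = \{0,1,2\}$. Interpret
$=$ by the equivalence relation with classes $\{0,1\}$ and $\{2\}$. Let
$F_f$ exchange $0$ and $1$ and fix $2$. Let $F_\Lambda$ send the identity
function to $2$ and all other functions to $0$.

Then $\fa x~(f(x) = x)$ is true, and so $f$ is compatible with $=$. The axiom
$\fa y~\fa z~(y = z \Rightarrow \Lambda x~y = \Lambda x~z)$ is true as well,
since $F_\Lambda$ sends constant functions to $0$. But $\Lambda x~f(x)$
denotes $0$ and $\Lambda x~x$ denotes $2$. We thus recover, with three
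elements, the result of \cite{DHK} that these axioms of equality do not
imply the extensionality scheme.
\end{example}

\section{Terms as functions}

Let $T$ be the set of all terms. For a term $t$ and a list $l$ of $k$
distinct variables, let $[l.t]$ be the function from $T^k$ to $T$ defined by
$$[l.t](\bar u) = (\bar u/l)t.$$

\begin{proposition}\label{inj}
Let $s$ be a function or predicate symbol. If $[l_i.t_i] = [l'_i.t'_i]$ for
all $i$, then $s(l_i\,t_i)_i = s(l'_i\,t'_i)_i$.
\end{proposition}

\begin{proof}
Applying both functions to distinct fresh variables $\bar z$ gives
$(\bar z/l_i)t_i = (\bar z/l'_i)t'_i$. This is the definition of equality up
to the renaming of bound variables. \qed
\end{proof}

Hence the next definition is unambiguous.

\begin{definition}[Term model]
For a set $\Gamma$ of propositions, ${\cal T}_\Gamma$ is the full model over
$T$ in which
$$F_f([l_i.t_i])_i = f(l_i\,t_i)_i,
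\qquad
\hat P([l_i.t_i])_i = 1 \mbox{ iff } P(l_i\,t_i)_i \in \Gamma.$$
On all other tuples of functions, $F_f$ has some fixed term as its value and
$\hat P$ has the value $0$. The assignment $\iota$ maps each variable to
itself.
\end{definition}

\begin{proposition}\label{self}
In ${\cal T}_\Gamma$, we have $\den{t}^l_\iota = [l.t]$ for each list $l$ of
distinct variables. In particular, $\den{t}_\iota = t$, and an atomic
proposition is true under $\iota$ if and only if it belongs to $\Gamma$.
\end{proposition}

\begin{proof}
By induction on $t$. For a variable, both sides are the same projection or
the same constant function. Let $t = f(l_i\,t_i)_i$ and
$\bar u \in T^{|l|}$. Choose the variables of the $l_i$ outside $l$ and not
free in $\bar u$. Substituting simultaneously for $l_i$ and $l$ is then the
same as substituting first $\bar u$ for $l$ and then for $l_i$. So the
induction hypothesis gives
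$$\den{t_i}^{l_i\,l}_\iota(-,\bar u) = [l_i\,l.t_i](-,\bar u)
= [l_i.(\bar u/l)t_i],$$
and therefore
$$\den{t}^l_\iota(\bar u) = F_f\bigl([l_i.(\bar u/l)t_i]\bigr)_i
= f\bigl(l_i~(\bar u/l)t_i\bigr)_i = (\bar u/l)t.$$
Finally, $\den{P(l_i\,t_i)_i}_\iota = \hat P([l_i.t_i])_i$, which proves the
last claim. \qed
\end{proof}

From this point on, the binders inside terms play no further role.

\section{Saturated sequents}\label{sec:sat}

It remains to choose the set $\Gamma$. Recall that derivable means provable
without the cut rule.

\begin{definition}[Saturated sequent]
A sequent $\Gamma \vdash \Delta$ is {\em saturated} if
\begin{itemize}
\item[(a)] it is not derivable,
\item[(b)] $\Gamma,A \vdash \Delta$ is derivable for each
$A \notin \Gamma$, and $\Gamma \vdash A,\Delta$ is derivable for each
$A \notin \Delta$,
\item[(c)] if $\ex x~B \in \Gamma$ then some $(t/x)B$ is in $\Gamma$, and if
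$\fa x~B \in \Delta$ then some $(t/x)B$ is in $\Delta$.
\end{itemize}
\end{definition}

\begin{proposition}\label{sat}
A sequent that is not derivable extends to a saturated sequent, over a
larger set of variables.
\end{proposition}

\begin{proof}
Let $\kappa$ be the cardinal of ${\cal L} \cup {\cal V}$, and add a set $W$
of $\kappa$ new variables. The sequent is still not derivable: a proof uses
finitely many variables of $W$, and these can be renamed to distinct
variables of ${\cal V}$ that it does not use.

Enumerate, in order type $\kappa$, the pairs formed of a side (left or
right) and a proposition over ${\cal V} \cup W$. We treat them in turn,
enlarging the current sequent $\Gamma \vdash \Delta$ and taking unions at
limit steps and at the end. Consider the pair $(\mbox{left},A)$.
\begin{itemize}
\item If $\Gamma,A \vdash \Delta$ is derivable, we do nothing.
\item Otherwise we add $A$ to $\Gamma$. If $A = \ex x~B$, we also add
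$(w/x)B$, for some $w \in W$ not free in $\Gamma,A,\Delta$. Such a $w$
exists because fewer than $\kappa$ propositions have been added so far.
\end{itemize}
The new sequent is not derivable, for $\ex$-left and contraction lead from
$\Gamma,A,(w/x)B \vdash \Delta$ to $\Gamma,A \vdash \Delta$. The pair
$(\mbox{right},A)$ is treated symmetrically, with $\fa$ in place of $\ex$.

Since proofs are finite, the unions are not derivable either, which gives
(a). A proposition missing from one side of the final sequent fell in the
first case at its step, which gives (b). By (a), a proposition present on
one side fell in the second case at its step, which gives (c). \qed
\end{proof}

\section{Relating truth and provability}\label{sec:truth}

\begin{proposition}\label{truth}
Let $\Gamma \vdash \Delta$ be saturated, and interpret propositions in
${\cal T}_\Gamma$ under $\iota$. If $A$ is true, then
$\Gamma \vdash A,\Delta$ is derivable. If $A$ is false, then
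$\Gamma,A \vdash \Delta$ is derivable.
\end{proposition}

\begin{proof}
By induction on the number of connectives and quantifiers of $A$. We use
weakening without mention.
\begin{itemize}
\item Let $A$ be atomic, so that Proposition \ref{self} applies. If $A$ is
true, then $A \in \Gamma$ and we use the axiom rule. If it is false, then
$A \notin \Gamma$ and we use (b).

\item For $A = \bot$, we use $\bot$-left.

\item For a binary connective, the induction hypothesis provides the
premises of its right rule when $A$ is true, and those of its left rule when
$A$ is false:
$$\begin{array}{c@{\qquad}l@{\qquad}l}
A & A \mbox{ true} & A \mbox{ false}\\ \hline
B \wedge C & B \mbox{ and } C \mbox{ true} & B \mbox{ or } C \mbox{ false}\\
B \vee C & B \mbox{ or } C \mbox{ true} & B \mbox{ and } C \mbox{ false}\\
B \Rightarrow C & B \mbox{ false or } C \mbox{ true} &
B \mbox{ true and } C \mbox{ false}
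\end{array}$$

\item Let $A = \fa x~B$. The domain is $T$ and $\den{t}_\iota = t$. So, by
Proposition \ref{subst}, $A$ is true if and only if all the instances
$(t/x)B$ are true. If $A$ is false, we apply the induction hypothesis to a
false instance and use $\fa$-left. If $A$ is true, then
$\Gamma \vdash (t/x)B,\Delta$ is derivable for all $t$. By (a), no instance
belongs to $\Delta$. By (c), $A \notin \Delta$, and we use (b).

\item The case $A = \ex x~B$ is obtained by exchanging true with false and
left with right. \qed
\end{itemize}
\end{proof}

\begin{theorem}[Soundness and Completeness]\label{main}
For any language and any $\Gamma$ and $\Delta$, finite or not, the following
are equivalent.
\begin{enumerate}
\item The sequent $\Gamma \vdash \Delta$ is provable.
\item In every binding model, every assignment that makes all the
propositions of $\Gamma$ true makes some proposition of $\Delta$ true.
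\item The same holds in every full model.
\item The sequent $\Gamma \vdash \Delta$ is provable without the cut rule.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{sound} shows that 1 implies 2, and Proposition \ref{full}
that 2 implies 3. Clearly 4 implies 1. Suppose that 4 fails. By Proposition
\ref{sat}, the sequent extends to a saturated sequent
$\Gamma^* \vdash \Delta^*$. Consider the full model ${\cal T}_{\Gamma^*}$
and the assignment $\iota$. If a proposition of $\Gamma^*$ were false, or
one of $\Delta^*$ true, then $\Gamma^* \vdash \Delta^*$ would be derivable
by Proposition \ref{truth}, contrary to (a). So this model and the
restriction of $\iota$ to ${\cal V}$ refute $\Gamma \vdash \Delta$, and 3
fails. \qed
\end{proof}

\begin{remark}
The equivalence of 1 and 2 is the theorem of \cite{DHK}. It is worded there
without assignments, which are irrelevant for closed propositions. When
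there are free variables, one assignment must serve for both sides of the
sequent, as in predicate logic. Otherwise the unprovable sequent
$P(x) \vdash \fa x~P(x)$ would be a counter-example.
\end{remark}

\section*{Conclusion}

The completeness of Binding Logic comes down to one fact about binders: an
abstraction is determined by the function it induces on open terms. This
fact lets every term denote itself in a full model. The usual saturation
argument then yields completeness, and cut elimination with it.

It is conjectured in \cite{DHK} that full function spaces suffice when every
binder has an extensionality scheme. For models as defined there, where $=$
is an ordinary predicate symbol, Theorem \ref{main} establishes this without
any scheme. The schemes matter if one also requires $=$ to denote identity.
That is the setting of \cite{Schoenbrunner}, and we have not treated it
here.

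\begin{thebibliography}{10}

\bibitem{CHH}
J.~Corcoran, W.~Hatcher and J.~Herring.
Variable binding term operators.
{\em Zeitschrift f\"ur mathematische Logik und Grundlagen der Mathematik},
18:177--182, 1972.

\bibitem{DHK}
G.~Dowek, Th.~Hardin and C.~Kirchner.
Binding Logic: proofs and models.
In {\em LPAR 2002}, LNCS 2514, Springer, 2002. Also arXiv:2305.15782, 2023.

\bibitem{GordonMelham}
A.~D.~Gordon and T.~Melham.
Five axioms of alpha-conversion.
In {\em TPHOLs'96}, LNCS 1125, pages 173--190, Springer, 1996.

\bibitem{Henkin}
L.~Henkin.
The completeness of the first-order functional calculus.
{\em The Journal of Symbolic Logic}, 14(3):159--166, 1949.

\bibitem{Hintikka}
J.~Hintikka.
Form and content in quantification theory.
{\em Acta Philosophica Fennica}, 8:7--55, 1955.

\bibitem{Kalmar}
L.~Kalm\'ar.
\"Uber die Axiomatisierbarkeit des Aussagenkalk\"uls.
{\em Acta Scientiarum Mathematicarum}, 7:222--243, 1935.

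\bibitem{Obua}
S.~Obua.
Logic is algebra.
arXiv:2304.00358, 2023.

\bibitem{PopescuRosu}
A.~Popescu and G.~Ro\c{s}u.
Term-generic logic.
{\em Theoretical Computer Science}, 577:1--24, 2015.

\bibitem{Schoenbrunner}
J.~Sch\"onbrunner.
Completeness proof of functional logic, a formalism with variable-binding
nonlogical symbols.
arXiv:math/9503206, 1995.

\bibitem{Schutte}
K.~Sch\"utte.
Syntactical and semantical properties of simple type theory.
{\em The Journal of Symbolic Logic}, 25(4):305--326, 1960.

\end{thebibliography}

\end{document}
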